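\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Hamilton-Jacobi equations with constraint:\\ uniqueness and stability beyond convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the equation $\p_tu=H(t,x,\nabla u,I(t))$, in which the unknown multiplier $I$ enforces the constraint $\max_xu(t,x)=0$. Uniqueness was known for autonomous convex Hamiltonians and multipliers of bounded variation. We prove it for bounded measurable multipliers and for time-dependent Hamiltonians that need not be convex. The essential condition is that $H$ lie above its tangent plane at $p=0$. For $H=H_0(p)+R(x,I)$, uniqueness holds for all data if and only if this condition is met.

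\noindent The proof combines an a priori monotonicity property of $I$ with the nonlinear adjoint method. It gives a Lipschitz stability estimate, and from it the optimal rate $\e|\log\e|$ in the small mutation limit of the underlying population model, with no concavity assumption.
\end{abstract}

\noindent{\bf AMS Class. No:} 35A02, 35B35, 35F21, 35Q92.

\section{Introduction}

\subsection{Model and question}

Given $T>0$ and $u_0$, we look for a pair $(u(t,x),I(t))$ such that
\begin{equation}\label{HJ}
\begin{cases}
\p_tu=H(t,x,\nabla u,I(t))\quad(0<t<T,\ x\in\R^d),\qquad \displaystyle\max_xu(t,x)=0,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
The basic example is $H=|p|^2+R(x,I)$, with $R$ decreasing in $I$. No equation is given for $I$, and the question is whether the constraint suffices to determine it.

For the basic example, Perthame and Barles \cite{PB} answered positively when $R$ has a separated form. Mirrahimi and Roquejoffre \cite{MR} proved existence and uniqueness when $R$ and $u_0$ are uniformly concave in $x$, in which case $u$ is classical. Kim \cite{Kim2} treated a class of one-dimensional problems, and showed in \cite{Kim1} that strict monotonicity in $I$ is needed. The most general result that we know is due to Calvez and Lam \cite{CL}. They prove uniqueness when $H$ is independent of $t$, strictly convex and superlinear in $p$, and strictly decreasing in $I$ for every $p$, within the class of multipliers of bounded variation. Their proof uses optimal trajectories, and they ask for an argument based on the equation alone. Gaudeul and Hivert \cite{GH} conjectured that the result extends to growth rates that depend on time. A related time-dependent problem in one dimension is treated in \cite[Appendix C]{LLP}.

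We show here that bounded variation is a consequence of the equation, that time dependence is allowed, and that convexity can be replaced by a condition at the single point $p=0$. Counterexamples show that this condition cannot be dropped.

\subsection{Motivation}

Consider a population with density $n_\e$, structured by a trait $x$, subject to small mutations and competing for one resource:
\begin{equation}\label{para}
\p_tn_\e-\e\Delta n_\e=\frac{n_\e}{\e}R(t,x,I_\e(t)),\qquad I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx .
\end{equation}
As $\e\to0$, the function $u_\e=\e\log n_\e$ converges along subsequences to a solution of \eqref{HJ} with $H=|p|^2+R$, and $n_\e$ concentrates on the zeros of $u$; see \cite{DJMP,PB,BMP,LMP}. Mutation kernels lead to other Hamiltonians, of the form $B(x,I)\mathcal K(p)-D(t,x,I)$. Uniqueness for \eqref{HJ} yields the convergence of the whole family. An error estimate requires more, namely stability with respect to a small violation of the constraint. To our knowledge, such estimates have only been given in the concave case \cite{MR0}.

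\subsection{Assumptions}

The Hamiltonian is defined for $(t,x,p,I)\in[0,T]\times\R^d\times\R^d\times\cJ$, where $\cJ$ is an open interval. We write $B_r$ for the closed ball of radius $r$ centered at $0$, and
\[
R=H(t,x,0,I),\qquad V=\nabla_pH(t,x,0,I),\qquad h=H-R-V\cdot p .
\]

\begin{itemize}
\item {\bf Assumptions on the structure of $H$.}
\begin{itemize}
\item[(H1)] $H$ and $\p_IH$ are of class $C^2$.
\item[(H2)] $\p_IR<0$.
\item[(H3)] $h\ge0$, that is, $H$ lies above its tangent plane at $p=0$.
\item[(H4)] For each $(t,x,I)$, the function $p\mapsto\p_IH$ is affine on the convex hull of the contact set $\{p:h(t,x,p,I)=0\}$.
\end{itemize}
Monotonicity in $I$ is required only at $p=0$. Assumption (H4) excludes only a degenerate case of (H3). Indeed, (H3) gives $\p_Ih=0$ on the contact set, so (H4) holds whenever that set is convex. Hence (H3) and (H4) are both true in each of the following cases:
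\begin{itemize}
\item $H$ is convex in $p$;
\item $h>0$ for $p\neq0$, with no other condition on the shape of $H$;
\item $H=H_0(t,x,p)+R(t,x,I)$ and $h\ge0$.
\end{itemize}

\item {\bf Assumptions at infinity.} These are used only where stated. Here $K$ is any compact subinterval of $\cJ$.
\begin{itemize}
\item[(C)] $H$ is convex in $p$, and bounded from above on $[0,T]\times\R^d\times B_1\times K$.
\item[(B)] $H$, $\p_IH$ and their derivatives up to order two are bounded on $[0,T]\times\R^d\times B_L\times K$, for every $L$.
\item[(E)] There is $[I_m,I_M]\subset\cJ$ such that $R(t,x,I_m)\ge0\ge R(t,x,I_M)$, and $|\nabla_xH|\le C(1+|p|)$ for $I\in[I_m,I_M]$.
\end{itemize}

\item {\bf Solutions.} A \emph{multiplier} is a measurable function with values in a compact subinterval of $\cJ$. Multipliers that agree a.e.\ are identified. A \emph{solution} of \eqref{HJ} consists of a multiplier $I$ and a locally Lipschitz function $u$ on $[0,T]\times\R^d$ that solves the equation in the viscosity sense, satisfies the constraint and the initial condition, and is such that, for some $\rho,\kappa>0$,
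\begin{equation}\label{conf}
u(t,x)\le\max u(t,\cdot)-\kappa\qquad\text{for }|x|\ge\rho,\ 0\le t\le T .
\end{equation}
Under (C), condition \eqref{conf} is automatic if $u_0\to-\infty$ at infinity (see Section \ref{sec:cauchy}).
\end{itemize}

\subsection{Results and plan of the paper}

We begin with the regularity of the multiplier.

\begin{theorem}\label{thm:mono}
Assume $H\in C^2$, {\rm(H2)} and {\rm(H3)}, and let $(u,I)$ solve \eqref{HJ}. There is $C_0\ge0$ such that $I(t)+C_0t$ agrees a.e.\ with a nondecreasing function. In particular, $I$ has bounded variation. If $V=0$ and $R$ is independent of $t$, one can take $C_0=0$.
\end{theorem}

Monotonicity of $I$ is known as the pessimization principle. It is proved in \cite{MR} for classical solutions, and in \cite{CL} for multipliers already of bounded variation. Theorem \ref{thm:mono} removes the latter restriction from the uniqueness theorem of \cite{CL}, with no extra smoothness of $H$. Our main result is the following.

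\begin{theorem}\label{thm:uniq}
Assume {\rm(H1)--(H4)}.
\begin{itemize}
\item[(i)] Under {\rm(C)}, problem \eqref{HJ} has at most one solution.
\item[(ii)] If $\nabla_pH$ is bounded on each set $[0,T]\times\R^d\times B_L\times K$, it has at most one solution with $u$ Lipschitz.
\item[(iii)] Assume {\rm(B)} and {\rm(E)}, and let $u_0$ be Lipschitz, with $\max u_0=0$ and $u_0\to-\infty$ at infinity. Then a solution with $u$ Lipschitz exists. It is the limit of a time-stepping scheme, and the uniform error on $u$ is of the order of the time step.
\end{itemize}
\end{theorem}

Part (i) contains the uniqueness theorem of \cite{MR} and proves the conjecture of \cite{GH}. For $H=|p|^2+R(t,x,I)$, it asks only that $R$ be smooth and bounded from above, with $\p_IR<0$.

The next statement does not assume the constraint. It says that the initial datum and the history of the maximum control both $u$ and $I$.

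\begin{theorem}\label{thm:stab}
Assume {\rm(H1)--(H4)} and {\rm(B)}. For $i=1,2$, let $u_i$ solve $\p_tu_i=H(t,x,\nabla u_i,I_i)$ and satisfy \eqref{conf}, with $|\nabla u_i|\le L$, $I_i$ valued in $K$, and $\Var_{(0,T)}I_i\le W$. Set $m_i(t)=\max u_i(t,\cdot)$. Then
\[
\|u_1-u_2\|_\infty+\sup_{t\le T}\Big|\int_0^t(I_1-I_2)\Big|+\|I_1-I_2\|_{L^2}^2\le C\big(\|u_1(0)-u_2(0)\|_\infty+\|m_1-m_2\|_\infty\big),
\]
where $C$ depends only on $H,T,L,K,W,\rho,\kappa$.
\end{theorem}

By Theorem \ref{thm:mono}, the bound on the variation is automatic for solutions of \eqref{HJ}.

\begin{corollary}\label{cor:rate}
Let $H=|p|^2+R(t,x,I)$ satisfy {\rm(H1)}, {\rm(B)} and {\rm(E)}, with $\cJ=(0,\infty)$ and $\sup\p_IR<0$. Let $\psi\in C_b^2(\R^d)$ with $\inf\psi>0$. Let $u_0$ be Lipschitz, with $\max u_0=0$ and $u_0\le C-|x|/C$. If $n_\e$ solves \eqref{para} with $n_\e(0)=c_\e e^{u_0/\e}$ and $I_m\le I_\e(0)\le I_M$, then, for small $\e$,
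\[
\|\e\log n_\e-u\|_{L^\infty([0,T]\times\R^d)}+\|I_\e-I\|_{L^2(0,T)}^2\le C\e|\log\e| ,
\]
where $(u,I)$ is the solution of \eqref{HJ}. The rate for $u$ is optimal.
\end{corollary}

Finally, strict monotonicity in $I$ does not by itself give uniqueness.

\begin{theorem}\label{thm:sharp}
{\rm(i)} Let $H_0\in C^2(\R^d)$ with $H_0(0)=0$, and consider \eqref{HJ} with $H=H_0(p)+R(x,I)$. Solutions with $u$ Lipschitz are unique, for every $u_0$ and every smooth $R$ with $\p_IR<0$, if and only if
\[
H_0(p)\ge\nabla H_0(0)\cdot p\qquad\text{for all }p\in\R^d .
\]
{\rm(ii)} In dimension $3$, there are a smooth $H=H(p,I)$ with $\sup\p_IH<0$ and a Lipschitz $u_0$ for which \eqref{HJ} has infinitely many solutions with $u$ Lipschitz and $I$ of bounded variation.
\end{theorem}

Part (ii) shows that the theorem of \cite{CL} is false if convexity is simply omitted. One borderline case remains open: we do not know whether (H4) can be removed from Theorem \ref{thm:uniq}. This question arises only when the contact set is not convex and $\p_IH$ depends on $p$.

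Section \ref{sec:cauchy} collects facts on the equation with a prescribed multiplier. Theorem \ref{thm:mono} is proved in Section \ref{sec:I}, Theorems \ref{thm:uniq} and \ref{thm:stab} in Section \ref{sec:main}, and Corollary \ref{cor:rate} in Section \ref{sec:rate}. Section \ref{sec:ex} contains the counterexamples.

\section{The Cauchy problem}\label{sec:cauchy}

In this section the multiplier $I$ is given, and we consider
\begin{equation}\label{eq}
\p_tu=H(t,x,\nabla u,I(t)).
\end{equation}
Viscosity solutions are understood in the sense of Ishii \cite{Ishii} and Lions-Perthame \cite{LP}. We use only the following property, which may be taken as the definition. Let $Q$ be a bounded open set on which $|\nabla u|\le L$. Let $J$ be a continuous multiplier, let $K$ contain the ranges of $I$ and $J$, and let $\Lambda$ bound $|\p_IH|$ on $Q\times B_L\times K$. Then
\[
u-\Lambda\int_0^t|I-J|\qquad\text{and}\qquad u+\Lambda\int_0^t|I-J|
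\]
are respectively a subsolution and a supersolution in $Q$, in the usual viscosity sense, of the equation with multiplier $J$.

Taking $J$ constant, we see that the usual viscosity inequalities hold at every Lebesgue point $t$ of $I$. In particular, \eqref{eq} holds a.e. Approximating $I$ in $L^1$ by continuous functions $J$, we also recover the classical comparison principles in cones and in bounded cylinders \cite{CrL,Barles}. The first one reads as follows.

\begin{lemma}\label{lem:cone}
Let $u_1,u_2$ solve \eqref{eq} for $a<t<b$, $|x-y|<r$, with multipliers $I_1,I_2$ valued in $K$ and $|\nabla u_i|\le L$. Let $c$ and $\Lambda$ bound $|\nabla_pH|$ and $|\p_IH|$ there, for $(p,I)\in B_L\times K$. Then, for $|x-y|<r-c(t-a)$,
\[
(u_1-u_2)(t,x)\le\sup_{|x'-y|<r}(u_1-u_2)(a,x')+\Lambda\int_a^t|I_1-I_2| .
\]
\end{lemma}

Under (B) and the bound $|\nabla_xH|\le C(1+|p|)$, the Cauchy problem with a Lipschitz datum has a Lipschitz solution, whose Lipschitz constant depends on $I$ only through $K$. This is classical for continuous $I$ \cite{Barles}, and Lemma \ref{lem:cone} gives the general case.

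In the convex case no growth condition on the solutions is needed.

\begin{lemma}\label{lem:conv}
Assume {\rm(C)}. Let $u$ be a locally Lipschitz solution of \eqref{eq} that is bounded from above. Let $w$ be locally Lipschitz, with $\p_tw\ge H(t,x,\nabla w,I)$ a.e.\ and $w(0)\ge u(0)$. Then $u\le w$.
\end{lemma}

\begin{proof}
For $C$ large, $\chi=(1+|x|^2)^{1/2}+Ct$ satisfies the same inequality as $w$. Hence so does $w_k=\max(w,\chi-k)$. By mollification and Jensen's inequality, $w_k$ is a viscosity supersolution. It exceeds $u$ outside a ball, so comparison in a cylinder gives $u\le w_k$. Let $k\to\infty$.
\end{proof}

The choice $w=\sup_y(u_0(y)-|x-y|)+Ct$ shows that, under (C), the constraint implies \eqref{conf} when $u_0\to-\infty$ at infinity.

Assumption (H3) gives a lower bound along the curves that correspond to $p=0$.

\begin{lemma}\label{lem:flow}
Assume {\rm(H3)}. If $u$ is a locally Lipschitz solution of \eqref{eq} and $\dot\gamma=-V(s,\gamma,I(s))$ on $[t_0,t_1]$, then
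\[
u(t_1,\gamma(t_1))\ge u(t_0,\gamma(t_0))+\int_{t_0}^{t_1}R(s,\gamma(s),I(s))\,ds .
\]
\end{lemma}

\begin{proof}
We have $\p_tu\ge V\cdot\nabla u+R$ a.e. Let $u^\eta$ be the mollification of $u$ in $x$ at scale $\eta$. Since $V$ and $R$ are locally Lipschitz in $x$, we get $\p_tu^\eta\ge V\cdot\nabla u^\eta+R-C\eta$ for a.e.\ $t$ and all $x$ near the curve. Integrate along $\gamma$ and let $\eta\to0$.
\end{proof}

\section{Properties of the function $I$}\label{sec:I}

We prove Theorem \ref{thm:mono}. Let $I$ take its values in $K$, and choose $\lambda>0$ such that $\p_IR\le-\lambda$ on $[0,T]\times B_{\rho+1}\times K$. By \eqref{conf}, the set
\[
\Gamma=\{(t,\ell)\in[0,T]\times K:\ R(t,x,\ell)\ge0\text{ for some zero $x$ of }u(t,\cdot)\}
\]
is compact. Let $u(t,x)=0$ with $t<T$, and let $\gamma$ be the curve of Lemma \ref{lem:flow} with $\gamma(t)=x$. Since $u\le0$, we have, for all small $\tau>0$,
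\begin{equation}\label{neg}
\int_t^{t+\tau}R(s,\gamma(s),I(s))\,ds\le0 .
\end{equation}

\noindent{\bf Lebesgue points.} Let $t\in(0,T)$ be a Lebesgue point of $I$, and let $u(t,x)=0$. Then $(t,x)$ is a maximum point of $u$, so the subsolution inequality gives $R(t,x,I(t))\ge0$. Dividing \eqref{neg} by $\tau$ gives the opposite inequality. Thus $R(t,x,I(t))=0$ at every zero of $u(t,\cdot)$, and by (H2),
\begin{equation}\label{top}
I(t)=\max\{\ell:(t,\ell)\in\Gamma\}.
\end{equation}

\noindent{\bf Moving forward in $\Gamma$.} Let $(t,\ell)\in\Gamma$ with $t<T$, and let $x$ be a corresponding zero. For $s>t$ close to $t$, we have $R(s,\gamma(s),\ell)\ge-C_1(s-t)$. Here $C_1$ is independent of $(t,\ell)$, and $C_1=0$ if $V=0$ and $\p_tR=0$. Put $C_0=C_1/\lambda$.

If $I(s)<\ell-C_0(s-t)$ for a.e.\ $s\in(t,t+\tau)$, the integrand in \eqref{neg} is positive a.e., which is impossible. So there are Lebesgue points $s>t$, arbitrarily close to $t$, with $I(s)+C_0s\ge\ell+C_0t$. By \eqref{top}, they satisfy $(s,I(s))\in\Gamma$.

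\medskip
\noindent{\bf Conclusion.} Let $t_0<t_1$ be Lebesgue points in $(0,T)$. The set
\[
\{(s,\ell)\in\Gamma:\ t_0\le s\le t_1,\ \ \ell+C_0s\ge I(t_0)+C_0t_0\}
\]
is compact and nonempty. By the previous step, the largest $s$ that occurs in it is $t_1$. Then \eqref{top} gives $I(t_1)+C_0t_1\ge I(t_0)+C_0t_0$. \qed

\section{The proof of Theorems \ref{thm:uniq} and \ref{thm:stab}}\label{sec:main}

We follow Calvez and Lam \cite{CL} in estimating the primitive of $I_2-I_1$, by an integration by parts against a kernel of small variation. Their kernel is evaluated along optimal trajectories, which are not available here. Ours comes from the nonlinear adjoint method of Evans \cite{Evans}. The point is to show that its variation is small when the adjoint equation starts from a maximum point.

\subsection{A local estimate}

\begin{proposition}\label{prop:loc}
Assume {\rm(H1)--(H4)}, and fix $K,L,\rho,\kappa$. There are $\delta,C>0$ with the following property. Let $u_1,u_2$ solve \eqref{eq} on $[a,b]\times\R^d$, with multipliers $I_1,I_2$ valued in $K$ such that
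\begin{equation}\label{small}
b-a+\Var_{(a,b)}I_1+\Var_{(a,b)}I_2\le\delta .
\end{equation}
Set $M(t)=\int_a^t(I_2-I_1)$ and $m_i(t)=\max_{B_\rho}u_i(t,\cdot)$, and let $\|\cdot\|$ denote the sup norm on $[a,b]$.
\begin{itemize}
\item[(i)] If $|\nabla u_i|\le L$ on $[a,b]\times B_{\rho+2}$ and $u_1(a,\cdot)\le m_1(a)-\kappa$ on $\p B_\rho$, then
\[
\|M\|\le C\big(\|u_1(a)-u_2(a)\|_{L^\infty(B_{\rho+2})}+\|m_1-m_2\|\big).
\]
\item[(ii)] If {\rm(B)} holds and $|\nabla u_i|\le L$ on $[a,b]\times\R^d$, then
\[
\|u_1-u_2\|_{L^\infty([a,b]\times\R^d)}\le\|u_1(a)-u_2(a)\|_\infty+C\|M\| .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $C$ depends only on $H,T,K,L,\rho,\kappa$. Let $\lambda>0$ satisfy $\p_IR\le-\lambda$ on $[0,T]\times B_\rho\times K$.

\medskip
\noindent{\bf Regularization.} Let $\tilde H=\zeta(x,p)H$, where $\zeta$ is smooth, compactly supported, and equal to $1$ on $B_{\rho+2}\times B_{L+1}$. Let $g$ be a bounded $L$-Lipschitz function that equals $u_1(a)$ on $B_{\rho+2}$. For $\theta\in[0,1]$ and $\e\in[0,1]$, put $I^\theta=(1-\theta)I_1+\theta I_2$, and let $v=v^\theta$ solve
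\begin{equation}\label{visc}
\p_tv=\e\Delta v+\tilde H(t,x,\nabla v,I^\theta(t)),\qquad v(a)=g .
\end{equation}
We have $|\nabla v|\le L+C\delta\le L+1$ if $\delta$ is small. When $\e=0$ and $\delta$ is small, Lemma \ref{lem:cone} gives
\[
v^0=u_1,\qquad |v^1-u_2|\le\|u_1(a)-u_2(a)\|_{L^\infty(B_{\rho+2})}\qquad\text{on }[a,b]\times B_\rho .
\]
We shall prove that, for all $\tau\in(a,b]$,
\begin{equation}\label{goal2}
\|v^1(\tau)-v^0(\tau)\|_\infty\le C\|M\|,
\end{equation}
and that, under the assumptions of (i),
\begin{equation}\label{goal1}
\lambda|M(\tau)|\le\Big|\max_{B_\rho}v^1(\tau)-\max_{B_\rho}v^0(\tau)\Big|+\frac\lambda2\|M\| .
\end{equation}
For $\e=0$, \eqref{goal1} gives (i) after taking the supremum over $\tau$. Likewise, \eqref{goal2} gives (ii) on $B_\rho$. Under (B) the constants do not depend on the center of the ball, so (ii) follows on $\R^d$.

It suffices to prove \eqref{goal2} and \eqref{goal1} when $g$, $I_1$ and $I_2$ are smooth and $\e>0$ is small. Indeed, we may mollify $g$, and mollify $I_i$ after extending it by its one-sided limits at $a$ and $b$. This preserves the Lipschitz bound and \eqref{small}, and at worst replaces $\kappa$ by $\kappa/2$. We then let $\e\to0$, using the convergence of the vanishing viscosity method \cite{CrL}, and remove the mollification by Lemma \ref{lem:cone}. So the smallness of $\e$ may depend on the mollified data, but $\delta$ and $C$ must not.

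\medskip
\noindent{\bf The kernel.} The linearized operator of \eqref{visc} is
\[
\cL=\p_t-\nabla_p\tilde H(t,x,\nabla v,I^\theta)\cdot\nabla-\e\Delta .
\]
Fix $(\tau,y)$, and let $\sigma(s,\cdot)$, $a\le s<\tau$, solve the adjoint equation with $\sigma(\tau)=\delta_y$. Each $\sigma(s,\cdot)$ is a probability density. With the notation $\av f(s)=\int f(s,x)\sigma(s,x)\,dx$, we have
\begin{equation}\label{dual}
\frac d{ds}\av f=\av{\cL f},\qquad \av f(\tau)=f(\tau,y).
\end{equation}
For a function $F(t,x,p,I)$, $\av F$ stands for the average of $F(t,x,\nabla v,I^\theta(t))$.

By (H1), Schauder theory \cite{LSU} and difference quotients, the functions $\nabla v$, $\p_tv$ and $\p_\theta v$ are bounded, continuous up to $t=a$, and classical solutions for $t>a$ of
\begin{equation}\label{lin}
\cL\nabla v=\nabla_x\tilde H,\qquad \cL\p_tv=\p_t\tilde H+\p_I\tilde H\,\dot I^\theta,\qquad \cL\p_\theta v=\p_I\tilde H\,(I_2-I_1).
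\end{equation}
Set $k(s)=\av{\p_I\tilde H}(s)$. Since $\p_\theta v(a)=0$ and $M(a)=0$,
\begin{equation}\label{volt}
\p_\theta v(\tau,y)=\int_a^\tau k\,(I_2-I_1)\,ds=k(\tau)M(\tau)-\int_a^\tau\dot k\,M\,ds .
\end{equation}
The next lemma is proved in Subsection \ref{sec:lemma}.

\begin{lemma}\label{lem:kernel}
We have $\int_a^\tau|\dot k|\le C$. Moreover, if $\delta$ is small enough, then for all small $\e$ and all $\theta,\tau$,
\[
\int_a^\tau|\dot k|\le\frac\lambda2\qquad\text{whenever $y\in B_\rho$ is a local maximum point of }v(\tau,\cdot).
\]
\end{lemma}

The first assertion and \eqref{volt} give $|\p_\theta v|\le C\|M\|$, which proves \eqref{goal2}.

For \eqref{goal1}, note that $|v-g|\le(C+\e\|\Delta g\|_\infty)\delta$. So, for $\delta$ and $\e$ small, the maximum $\mu(\theta)$ of $v^\theta(\tau,\cdot)$ over $B_\rho$ is attained at an interior point $y$. There $\nabla v=0$, whence $k(\tau)=\p_IR(\tau,y,I^\theta(\tau))\le-\lambda$. The function $\mu$ is Lipschitz, and $\mu'(\theta)=\p_\theta v(\tau,y)$ wherever it is differentiable. By \eqref{volt} and Lemma \ref{lem:kernel},
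\[
-\operatorname{sign}(M(\tau))\,\mu'(\theta)\ge\lambda|M(\tau)|-\frac\lambda2\|M\|\qquad\text{for a.e. }\theta .
\]
Integration over $\theta\in(0,1)$ gives \eqref{goal1}.
\end{proof}

\subsection{Uniqueness, stability and existence}

\noindent{\bf Proof of Theorem \ref{thm:uniq} (i) and (ii).} Let $(u_1,I_1)$ and $(u_2,I_2)$ be two solutions, and let $a\in[0,T]$ be the largest time such that $I_1=I_2$ a.e.\ on $(0,a)$. Then $u_1=u_2$ for $t\le a$, by Lemma \ref{lem:conv} in case (i) and by Lemma \ref{lem:cone} in case (ii).

Suppose that $a<T$. By Theorem \ref{thm:mono}, both multipliers have bounded variation, so their variations on the open interval $(a,b)$ tend to $0$ as $b\downarrow a$. Proposition \ref{prop:loc} (i) therefore applies for some $b>a$, with $m_1=m_2=0$. It gives $M=0$ on $[a,b]$, which contradicts the definition of $a$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:stab}.} Let $\nu=dt+|dI_1|+|dI_2|$, a measure on $(0,T)$. Define $t_0=0$ and
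\[
t_{j+1}=\sup\{t\le T:\nu((t_j,t))\le\delta\}.
\]
Each interval $(t_j,t_{j+1})$ satisfies \eqref{small}, and $\nu((t_j,t_{j+1}])\ge\delta$ unless $t_{j+1}=T$. So there are at most $1+(T+2W)/\delta$ intervals. On each of them, Proposition \ref{prop:loc} bounds $u_1-u_2$ and $\int_{t_j}^t(I_1-I_2)$ by
\[
C\big(\|u_1(t_j)-u_2(t_j)\|_\infty+\|m_1-m_2\|_\infty\big).
\]
Induction on $j$ gives the first two bounds. For the third, put $M(t)=\int_0^t(I_2-I_1)$ and integrate by parts:
\[
\int_0^T(I_2-I_1)^2=(I_2-I_1)(T^-)M(T)-\int_{(0,T)}M\,d(I_2-I_1)\le(|K|+2W)\|M\|_\infty .\tag*{\qed}
\]

\noindent{\bf Proof of Theorem \ref{thm:uniq} (iii).} We use a time-discrete analogue of the schemes of \cite{CHY,GH}, where one-sided bounds on the discrete multiplier also appear. Let $\Delta=T/N$ and $t_n=n\Delta$. On $(t_{n-1},t_n)$ we solve \eqref{eq} with a constant multiplier $I^n\in[I_m,I_M]$, chosen so that $m(t)=\max u(t,\cdot)$ vanishes at $t_n$.

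Such a choice exists. Indeed, $m(t_n)$ is continuous in $I^n$. It is nonnegative for $I^n=I_m$ by Lemma \ref{lem:flow}, and nonpositive for $I^n=I_M$ because $0$ is then a supersolution. The resulting function $u$ is Lipschitz uniformly in $N$. Hence $|m|\le C\Delta$ and $u\le u_0+CT$, so \eqref{conf} holds uniformly in $N$.

We claim that $I^{n+1}\ge I^n-C\Delta$. Let $t\in(t_{n-1},t_n)$ be a point where $m$ is differentiable, and let $x_t$ maximize $u(t,\cdot)$. The subsolution inequality and Lemma \ref{lem:flow} give
\begin{equation}\label{slope}
\dot m(t)\le R(t,x_t,I^n)\le q(t)+C(t_n-t),\qquad q(t):=\frac{m(t_n)-m(t)}{t_n-t}.
\end{equation}
Thus $\dot q=(q-\dot m)/(t_n-t)\ge-C$ a.e. Since $q(t_{n-1})=0$, we get $q\ge-C\Delta$.

Now $q(t)$ is the mean of $\dot m$ over $(t,t_n)$, so $\dot m\ge-C\Delta$ along a sequence of times increasing to $t_n$. Passing to the limit in the first inequality of \eqref{slope}, we find a zero $x$ of $u(t_n,\cdot)$ with $R(t_n,x,I^n)\ge-C\Delta$. On the other hand, Lemma \ref{lem:flow} on $[t_n,t_{n+1}]$ gives $R(t_n,x,I^{n+1})\le C\Delta$. The claim follows from (H2).

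The discrete multipliers therefore have uniformly bounded variation. By Helly's theorem and Lemma \ref{lem:cone}, a subsequence of the approximations converges to a solution of \eqref{HJ}. Theorem \ref{thm:stab} bounds the distance from each approximation to this solution by $C\|m\|_\infty\le C\Delta$. \qed

\subsection{Proof of Lemma \ref{lem:kernel}}\label{sec:lemma}

We write $\Phi=\p_IH$, $z=(t,x,I)$, and $A[\xi]=A\xi\cdot\xi$ for a symmetric matrix $A$. We first dominate the Hessian of $\Phi$ by that of a convex function which is small on the contact set. This is the only use of (H4).

\begin{lemma}\label{lem:major}
For every $\eta>0$ there are $A>0$ and $\delta_0\in(0,1)$ with the following property. For each $z\in[0,T]\times B_\rho\times K$ there is a convex function $\Psi$, with $\|\Psi\|_{C^2(B_{L+1})}\le A$, such that on $B_{L+1}$
\[
0\le\Psi\le\eta+A\,h(z,\cdot),\qquad |D_p^2\Phi(z',\cdot)[\xi]|\le D^2\Psi[\xi]\quad\text{for }|z'-z|\le\delta_0,\ \xi\in\R^d .
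\]
\end{lemma}

\begin{proof}
Fix $z_0$, and let $Z$ be the convex hull of $\{p\in B_{L+1}:h(z_0,p)=0\}$. This set is compact and contains $0$. Let $E$ be its linear span, and let $\pi$ be the orthogonal projection onto $E^\perp$.

By (H4), $D_p^2\Phi(z_0,p)$ vanishes on $E\times E$ for $p\in Z$. Choose $\alpha>0$ with $\alpha(L+1)^2<\eta$. By Young's inequality and continuity, there are $A_1>0$ and an open neighborhood $U$ of $Z$ such that
\[
|D_p^2\Phi(z_0,p)[\xi]|\le\alpha|\xi|^2+A_1|\pi\xi|^2\qquad\text{for }p\in U .
\]

Every point outside $Z$ lies outside some closed ball $\{|p-c|\le r\}$ that contains $Z$. The function $(|p-c|^2-r^2)_+^3$ is convex and $C^2$, vanishes on $Z$, and has a positive definite Hessian outside that ball. A finite sum $G$ of such functions has a positive definite Hessian on the compact set $B_{L+1}\setminus U$. For $A_2$ large, the function
\[
\Psi=\alpha|p|^2+A_1|\pi p|^2+A_2G
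\]
therefore satisfies $D^2\Psi[\xi]\ge|D_p^2\Phi(z_0,\cdot)[\xi]|+\alpha|\xi|^2$ on $B_{L+1}$.

On $Z$ we have $\Psi<\eta$. By (H3) and compactness, $\Psi<\eta+Ah(z_0,\cdot)$ on $B_{L+1}$ for $A$ large. Both inequalities are strict, so the same $\Psi$ works for all $z$ and $z'$ near $z_0$. A finite covering completes the proof.
\end{proof}

We now prove Lemma \ref{lem:kernel}, writing $I$ for $I^\theta$.

\medskip
\noindent(i) {\bf The general bound.} For $F(t,x,p,I)$ of class $C^2$, set $Q_F=\sum_iD_p^2F[\p_i\nabla v]$. The chain rule and the first equation of \eqref{lin} give
\[
\big|\cL\big(F(t,x,\nabla v,I)\big)+\e Q_F\big|\le C\|F\|_{C^2}\big(1+|\dot I|+\e|D^2v|\big),
\]
where the norm is taken over $[0,T]\times\R^d\times B_{L+1}\times K$. In the particular case $F=|p|^2$ we have $\cL|\nabla v|^2=2\nabla v\cdot\nabla_x\tilde H-2\e|D^2v|^2$. By \eqref{dual}, this yields Evans's estimate
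\begin{equation}\label{evans}
\e\int_a^\tau\av{|D^2v|^2}\,ds\le C .
\end{equation}
The Cauchy-Schwarz inequality then gives $\e\int_a^\tau\av{|D^2v|}\le C\sqrt\e$. Together with \eqref{small}, we obtain
\begin{equation}\label{ito}
\int_a^\tau\Big|\frac d{ds}\av F+\e\av{Q_F}\Big|\,ds\le C\|F\|_{C^2}(\delta+\sqrt\e).
\end{equation}
For $F=\p_I\tilde H$, this implies
\begin{equation}\label{kvar}
\int_a^\tau|\dot k|\le\e\int_a^\tau\av{|Q_{\p_I\tilde H}|}\,ds+C(\delta+\sqrt\e).
\end{equation}
The right-hand side is bounded, by \eqref{evans}.

\medskip
\noindent(ii) {\bf From a maximum point, the gradient stays near the contact set.} Let $y\in B_\rho$ be a local maximum point of $v(\tau,\cdot)$, and put $z=(\tau,y,I(\tau))$. Since $\nabla v(\tau,y)=0$ and $\Delta v(\tau,y)\le0$, we have $\p_tv(\tau,y)\le R(z)$. The first two equations of \eqref{lin}, with \eqref{dual} and \eqref{small}, give
\begin{equation}\label{means}
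|\av{\nabla g}(a)|\le C\delta,\qquad \av{\p_tv}(a)\le R(z)+C\delta .
\end{equation}
Let $\omega(x)=|x-y|^2/(1+|x-y|^2)$. Then $|\cL\omega|\le C$ and $\omega(y)=0$, so
\begin{equation}\label{omega}
\av\omega(a)\le C\delta .
\end{equation}
Since $\tilde H$ is bounded and Lipschitz, equation \eqref{visc} at time $a$ gives
\[
\p_tv(a,x)\ge H(z,\nabla g(x))-C\big(\delta+\sqrt{\omega(x)}\big)-\e\|\Delta g\|_\infty .
\]
We average this inequality, write $H(z,p)=R(z)+V(z)\cdot p+h(z,p)$, and use \eqref{means} and \eqref{omega}. The result is
\begin{equation}\label{hsmall}
\av{h(z,\nabla g)}(a)\le C\sqrt\delta+\e\|\Delta g\|_\infty .
\end{equation}

\noindent(iii) {\bf The variation is small.} Apply Lemma \ref{lem:major} at $z$ with $\eta=\lambda/4$, and require $\delta\le\delta_0/2$. From now on, $C$ also depends on $A$ and $\delta_0$, which are fixed independently of $\delta$. Put
\[
F(x,p)=\Psi(p)+A'\omega(x)|p|^2 .
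\]
We claim that $|Q_{\p_I\tilde H}|\le Q_F$ everywhere, for a suitable constant $A'$. If $|x-y|\le\delta_0/2$, then $(s,x,I(s))$ is within $\delta_0$ of $z$ and $\tilde H=H$ at the relevant points, so Lemma \ref{lem:major} applies. If $|x-y|>\delta_0/2$, then $\omega$ is bounded from below. Since $\Psi$ is convex, it is enough to take $A'$ large in terms of $\delta_0$ and $\|D_p^2\p_I\tilde H\|_\infty$.

As $F\ge0$, it follows from \eqref{kvar}, \eqref{ito}, \eqref{omega} and \eqref{hsmall} that
\[
\int_a^\tau|\dot k|\le\av F(a)+C(\delta+\sqrt\e)\le\frac\lambda4+C\big(\sqrt\delta+\sqrt\e+\e\|\Delta g\|_\infty\big).
\]
Choose $\delta$ so that $C\sqrt\delta\le\lambda/8$, and then $\e$ small. \qed

\section{Convergence of the selection-mutation model}\label{sec:rate}

We prove Corollary \ref{cor:rate}. Let $w_\e$ solve \eqref{eq} with multiplier $I_\e$ and datum $u_0$. We shall apply Theorem \ref{thm:stab} to $(w_\e,I_\e)$ and $(u,I)$. Below, $c$ and $C$ are positive constants independent of $\e$.

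\medskip
\noindent{\bf Bounds on $I_\e$.} This step is the argument of \cite{PB,BMP}. With $J_\e=\e^{-1}\int\psi Rn_\e$, we have $\dot I_\e=J_\e+\e\int n_\e\Delta\psi$. By (E) and $\sup\p_IR<0$, this gives $I_m-C\e^2\le I_\e\le I_M+C\e^2$. Next,
\[
\dot J_\e=\int n_\e\Delta(\psi R)+\frac1{\e^2}\int\psi R^2n_\e+\frac1\e\int\psi n_\e\big(\p_tR+\p_IR\,\dot I_\e\big).
\]
Hence $\dot J_\e\ge(c|J_\e|-C)/\e$ whenever $J_\e<0$. Since $|J_\e(0)|\le C/\e$, we deduce that $(J_\e)_-\le C+C\e^{-1}e^{-ct/\e}$. So $\int_0^T(\dot I_\e)_-\le C$, and $\Var I_\e\le C$.

\medskip
\noindent{\bf Removing the viscosity.} The rate $\e|\log\e|$ for a prescribed Hamiltonian is due to Chaintron and Daudin \cite{CD} and to Cirant and Goffi \cite{CG}. We recall their entropy argument in the form that we need. For $0<\nu\le\e$, let $v$ solve
\[
\p_tv=\nu\Delta v+|\nabla v|^2+R(t,x,I_\e(t)),\qquad v(0)=u_0 .
\]
We may assume that the data are smooth, since the constants below involve only the bounds on $\nabla u_0$, $\nabla R$ and $D^2R$. We have $|\nabla v|\le C$. With the notation \eqref{dual},
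\[
\p_\nu v(\tau,y)=\int_0^\tau\av{\Delta v}\,ds,\qquad \nu\int_0^\tau\av{|D^2v|^2}\,ds\le C .
\]
By the Cauchy-Schwarz inequality, any time interval of length at most $2\nu$ contributes $O(1)$ to $\p_\nu v$. It remains to consider $[\nu,\tau-\nu]$.

For a unit vector $e$ we have $\cL\p_{ee}v\ge2(\p_{ee}v)^2-C$, so $\Delta v\ge-C(1+1/s)$. This bounds the integral from below by $-C|\log\nu|$. For the upper bound, the adjoint equation $\p_s\sigma=2\operatorname{div}(\sigma\nabla v)-\nu\Delta\sigma$ gives
\[
\frac d{ds}\int\sigma\log\sigma=2\av{\Delta v}+\nu\int\frac{|\nabla\sigma|^2}\sigma\ge2\av{\Delta v}.
\]
At $s=\nu$ the entropy is at least $-C$, because $\sigma$ has a bounded second moment about $y$. In the variables $(s/\nu,x/\nu)$, the equation has unit diffusion and bounded drift, so Aronson's bound \cite{Aronson} gives $\sigma(\tau-\nu)\le C\nu^{-d}$. Thus the entropy at $s=\tau-\nu$ is at most $C|\log\nu|$.

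We have shown that $|\p_\nu v|\le C|\log\nu|$. For $\nu=\e$ we have $v=u_\e-\e\log c_\e$. Moreover $|\log c_\e|\le C|\log\e|$, because $c\e^d\le\int e^{u_0/\e}\le C$. Integrating in $\nu$, we obtain
\begin{equation}\label{vv}
\|u_\e-w_\e\|_\infty\le C\e|\log\e| .
\end{equation}

\noindent{\bf The constraint.} The function $u_\e$ is uniformly Lipschitz in $x$ and $\int n_\e\le C$, so $\max u_\e(t,\cdot)\le C\e|\log\e|$. By \eqref{vv} and $w_\e\le u_0+CT$, we have $u_\e\le C-|x|/C$. Together with $\int n_\e\ge c$, this gives $\max u_\e(t,\cdot)\ge-C\e$. Hence $|\max w_\e(t,\cdot)|\le C\e|\log\e|$, and $w_\e$ satisfies \eqref{conf} uniformly in $\e$. Theorem \ref{thm:stab} and \eqref{vv} give the estimate.

\medskip
\noindent{\bf Optimality.} Suppose that, at some time $t$, the function $u(t,\cdot)$ has a single maximum point and that it is nondegenerate. Then $\int e^{u(t,\cdot)/\e}\le C\e^{d/2}$. Since $\int n_\e\ge c$, we must have $\sup_x(u_\e-u)(t,x)\ge\frac d2\e|\log\e|-C\e$. \qed

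\section{Two examples of nonuniqueness}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:sharp} (i)}

Sufficiency follows from Theorem \ref{thm:uniq} (ii). Suppose now that $H_0(q)<\nabla H_0(0)\cdot q$ for some $q$, and let $S(t)$ be the semigroup of $\p_tw=H_0(\nabla w)$. We first build a peak whose height decreases at an oscillating rate. We then put it in competition with a plateau.

\medskip
\noindent{\bf Cones.} For small $s\in(0,1)$, the number $-\alpha=(sH_0(q)+H_0(-sq))/(1+s)$ is negative. Put $L=|q|$. The function $S(t)(-L|\cdot|)$ lies below the affine solutions $q\cdot x+tH_0(q)$ and $-sq\cdot x+tH_0(-sq)$. Averaging these with weights $s/(1+s)$ and $1/(1+s)$, we get
\[
S(t)(-L|\cdot|)\le-\alpha t .
\]
Choose $\ell\in(0,L)$ such that $|H_0|\le\alpha/2$ on $B_\ell$. Then $S(t)(-\ell|\cdot|)(0)\ge-\alpha t/2$.

\medskip
\noindent{\bf A self-similar peak.} Let $\phi:\R\to[\ell,L]$ be periodic and $1$-Lipschitz, equal to $L$ on an interval of length $N$ and to $\ell$ on another. Set
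\[
g(x)=-|x|\,\phi(\log|x|),\qquad m(t)=\max S(t)g .
\]
The function $g$ is $(L+1)$-Lipschitz and $g\le-\ell|x|$. So the maximum is attained in $B_{C_1t}$ and depends only on the values of $g$ in $B_{C_2t}$, where $C_1$ and $C_2$ are independent of $N$.

There is a time $t$ such that $g$ differs from $-L|x|$ by at most $LC_2te^{-N}$ on $B_{C_2t}$. There is another time $t'$ at which the same holds with $-\ell|x|$. By Lemma \ref{lem:cone},
\[
m(t)/t\le-\alpha+LC_2e^{-N},\qquad m(t')/t'\ge-\alpha/2-LC_2e^{-N}.
\]
We fix $N$ so large that $m$ is not linear. By scaling, $m(\Theta t)=\Theta m(t)$, where $\log\Theta$ is the period of $\phi$.

Let $\xi=-\dot m$, a bounded function with $\xi(\Theta t)=\xi(t)$. Let $a=\min_{t>0}(-m(t)/t)$, attained at $t_0$. If $\xi\ge a$ a.e., then $\xi=a$ a.e.\ on $(0,t_0)$, and $m$ is linear by self-similarity. So there is $\beta>0$ such that $\{\xi\le a-\beta\}$ has positive measure. By self-similarity, this set occupies at least a fixed fraction $\beta'>0$ of every interval $(0,t)$. Put $G(r)=1-e^{-A(r-a)}$, with $\beta'e^{A\beta}>1$. Then $G'>0$, $G(a)=0$, and
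\begin{equation}\label{two}
m(t)+at\le0,\qquad \int_0^tG(\xi(s))\,ds<0\qquad\text{for all }t>0 .
\end{equation}

\noindent{\bf Two solutions.} Let $r_0=1/(2L)$ and $|x_1|=2r_0+4$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $B_{2r_0}$ and to $0$ on $x_1+B_3$. Fix any constant $I_*$, and set
\[
u_0=\max\{g,\ -(|x-x_1|-1)_+,\ -1\},\qquad R(x,I)=\chi(x)(I_*-I)+(1-\chi(x))\,G(I_*-I).
\]
Then $\p_IR<0$, and $u_0=g$ on $B_{2r_0}$. Given a multiplier $I$, let $u$ be the Lipschitz solution of \eqref{eq} with datum $u_0$. For small $t$, $u$ is bounded above by a negative constant outside $B_{r_0}\cup(x_1+B_2)$. By Lemma \ref{lem:cone}, its maxima on these two balls are
\[
m(t)+\int_0^t(I_*-I)\,ds\qquad\text{and}\qquad\int_0^tG(I_*-I)\,ds .
\]
For $I=I_*-\xi$, the first quantity vanishes and the second is negative, by \eqref{two}. For $I\equiv I_*-a$, the second vanishes and the first is nonpositive. We thus have two distinct solutions of \eqref{HJ} on a short time interval. A dilation of $(t,x,u)$ gives an example for any $T$. \qed

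\subsection{Proof of Theorem \ref{thm:sharp} (ii)}

Here $\cJ=\R$ and, after a dilation, $T=1$. We use the memory effect that is familiar from equations driven by a path \cite{Soug}. Let $W(\tau,x)$ be the solution of $\p_\tau W=(\p_xW)^2$ on $\R$ with $W(0,x)=-|x|$, namely
\[
W=-\frac{x^2}{4\tau}\quad\text{for }|x|\le2\tau,\qquad W=\tau-|x|\quad\text{otherwise.}
\]
Let $P$ be a Lipschitz path with $P(0)=0$, piecewise $C^1$ and piecewise monotone away from $t=0$. Denote its running minimum and maximum by $P_*$ and $P^*$. Then
\begin{equation}\label{hyst}
w_P(t,x)=P_*(t)+W(P(t)-P_*(t),x)\qquad\text{solves}\qquad\p_tw=\dot P\,(\p_xw)^2 .
\end{equation}
Indeed, where $P>P_*$, the function $P_*$ is locally constant and $W$ is $C^1$. On an interval where $P=P_*$, we have $w_P=P(t)-|x|$ with $\dot P\le0$, which is a viscosity solution. Note that $|\p_xw_P|\le1$ and $\max_xw_P=P_*$.

\medskip
\noindent{\bf A family of paths.} Let $\beta=2/\sqrt5$. We construct a smooth function $F$ and infinitely many paths $A$ such that
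\begin{equation}\label{out}
A-\beta A_*+\beta A^*=F\qquad\text{on }[0,1].
\end{equation}
For integers $n\le0$, define $d_n$ by $d_0=1$ and
\[
(1+\beta)d_n=\beta d_{n-1}\quad(n\text{ even}),\qquad(1-\beta)d_n=-\beta d_{n-1}\quad(n\text{ odd}).
\]
Since $\beta^2/(1-\beta^2)=4$, we have $|d_n|\le C2^n$. For small $\eta$, the numbers $a_n=(-2)^n+\eta d_n$ alternate in sign and increase in modulus with $n$. Define
\[
\Gamma_n(r)=\begin{cases}r-\beta a_{n-1}+\beta\max(a_{n-2},r)&(n\text{ even}),\\ r+\beta a_{n-1}-\beta\min(a_{n-2},r)&(n\text{ odd}).\end{cases}
\]
Each $\Gamma_n$ is increasing and piecewise affine, with slopes in $[1-\beta,1+\beta]$. The numbers $y_n=\Gamma_n(a_n)$ satisfy $\Gamma_n(a_{n-1})=y_{n-1}$. By the choice of $d_n$, they \emph{do not depend on $\eta$}.

Put $t_n=1/(1-n)$. Let $\chi$ be smooth and increasing on $[0,1]$, from $0$ to $1$, with all derivatives vanishing at both ends. On $[t_{n-1},t_n]$, set
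\[
F(t)=y_{n-1}+(y_n-y_{n-1})\,\chi\Big(\frac{t-t_{n-1}}{t_n-t_{n-1}}\Big),\qquad A=\Gamma_n^{-1}\circ F .
\]
Let $F(0)=A(0)=0$ and $F(t)=F(1)$ for $t>1$. Since $y_n=O(2^n)$, the function $F$ is $C^\infty$ on $[0,\infty)$.

On $[t_{n-1},t_n]$, the path $A$ moves monotonically from $a_{n-1}$ to $a_n$, so the left-hand side of \eqref{out} equals $\Gamma_n(A)=F$. The derivative $\dot A$ vanishes at each $t_n$, and its variation on $[t_{n-1},t_n]$ is $O(2^n(1+n^2))$. Hence $\dot A$ has bounded variation on $(0,1)$. Distinct values of $\eta$ give distinct paths, because $A(1)=1+\eta$.

\medskip
\noindent{\bf The Hamiltonian.} Let $j$ be smooth, with $j(p)=p^2$ on $[-1,1]$ and $0\le j\le1.1$. Let $N$ be smooth and concave, with $N(p)=-|p|$ for $|p|\ge1$. Put $c=1+\|\dot F\|_\infty$ and $\varphi(s)=cs-F(s)$, so that $\varphi'\ge1$. Define
\[
H(p,I)=c+N(p_3)-I\big(1-\beta j(p_1)+\beta j(p_2)\big),\qquad u_0=-|x_1|-|x_2|-\varphi(|x_3|).
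\]
Then $\p_IH\le-(1-1.1\,\beta)<0$.

The function $-\varphi(|x_3|+t)$ solves $\p_tw=N(\p_{x_3}w)$. This is clear for $x_3\neq0$. At $x_3=0$ it follows from the inequality $N(p)\ge-\varphi'(t)$ for $|p|\le\varphi'(t)$. A sum of viscosity solutions in separate variables solves the summed equation, as one sees by vanishing viscosity. So, by \eqref{hyst},
\[
u=ct-A(t)+w_{\beta A}(t,x_1)+w_{-\beta A}(t,x_2)-\varphi(|x_3|+t)
\]
is a Lipschitz solution of \eqref{eq} with $I=\dot A$ and datum $u_0$. It satisfies \eqref{conf}, and by \eqref{out},
\[
\max_xu=-A+\beta A_*-\beta A^*+F=0 .
\]
Every small $\eta$ thus gives a different solution of \eqref{HJ} with a multiplier of bounded variation. A translation of the variable $I$ makes these multipliers positive. \qed

\end{document}
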